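\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{question*}{Question}

\newcommand{\Zb}{\mathbb Z}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Fb}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\title{The sub-$L^1$-orbit equivalence class of the odometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that sub-$L^1$-orbit equivalence of ergodic transformations is transitive, and we characterize the class of the odometers. This class contains all aperiodic ergodic systems that have finite rank or are distal, but not all loosely Bernoulli systems of zero entropy.
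\end{abstract}

\maketitle

\section{Introduction}

By Dye's theorem \cite{Dye59}, the partition into orbits does not distinguish between free ergodic probability measure preserving (p.m.p.) transformations. Quantitative orbit equivalence \cite{DKLMT22} asks what can be distinguished once the orbit cocycles must satisfy a moment condition. A logarithmic moment already detects entropy \cite{KL24,CJLMT23}, and a first moment detects almost everything, as Belinskaya showed \cite{Bel68}.

\begin{known}\label{thm:Bel}
Integrable orbit equivalence determines an ergodic p.m.p. transformation up to isomorphism and time reversal.
\end{known}

Just below this threshold lies \emph{sub-$L^1$-orbit equivalence}, which requires an orbit equivalence with $\omega$-integrable cocycles for each sublinear $\omega$. Following work of Carderi, Joseph, Le Ma\^itre and Tessera \cite{CJLMT23}, Kerr and Li \cite{KL24}, and Correia \cite{Cor25a}, the strongest known results on equivalence with odometers are these.

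\begin{known}\label{thm:prev}\leavevmode
\begin{itemize}
\item All $\Zb$-odometers are pairwise sub-$L^1$-orbit equivalent (Naryshkin and Petrakos \cite{NP25}).
\item More generally, so are all rank-one systems (Correia and Petrakos \cite{CP26}).
\item Some system that is not loosely Bernoulli is $L^{<1/2}$-orbit equivalent to an odometer (Correia \cite{Cor25b}).
\end{itemize}
\end{known}

The first two statements are proved by intertwining the towers of the two systems. Both systems have to be treated at once because, as those papers point out, such relations are generally not known to be transitive. This leaves a basic question.

\begin{question*}
Which systems are sub-$L^1$-orbit equivalent to an odometer, and are they all equivalent to each other?
\end{question*}

We answer both parts. Call a system \emph{matchable} if two long independent names can typically be made to agree in most places by a permutation whose jumps have small $\omega$-cost, whatever the sublinear function $\omega$ (Definition~\ref{def:match}).

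\begin{main}[Theorem~\ref{thm:main} and Lemma~\ref{lem:examples}]\label{A}
A free ergodic system is sub-$L^1$-orbit equivalent to an odometer if and only if it is matchable, and any two such systems are sub-$L^1$-orbit equivalent. Systems of local rank one are matchable, and matchability passes to factors, inverse limits and ergodic isometric extensions.
\end{main}

In particular, a single class contains all free ergodic systems of finite rank, such as interval exchanges and primitive substitutions, and all free ergodic distal systems, such as nilsystems. Rank-one systems have simple spectrum, whereas the distal map $(x,y)\mapsto(x+\alpha,y+x)$ of the torus already has infinite spectral multiplicity. The integrability in Theorem~\ref{A} is optimal by Theorem~\ref{thm:Bel}, and the class of systems cannot be enlarged.

One ingredient holds for all free ergodic systems, regardless of entropy.

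\begin{main}[Theorem~\ref{thm:trans}]\label{B}
Sub-$L^1$-orbit equivalence and $L^{<1}$-orbit equivalence are equivalence relations.
\end{main}

The examples in Theorem~\ref{A} are familiar members of the Kakutani class of the odometers, which consists of the loosely Bernoulli systems of zero entropy. Nevertheless, the two classes differ.

\begin{main}[Theorem~\ref{thm:LB}]\label{C}
There is a loosely Bernoulli system of zero entropy that is not $L^p$-orbit equivalent to an odometer for any $p>0$.
\end{main}

The obstacle to Theorem~\ref{B} is that the large jumps of two orbit equivalences may occur in the same places. We enclose them in intervals by a decomposition of Calder\'on--Zygmund type, and replace the composition by an order-preserving map on each interval.

The rest of Theorem~\ref{A} is modelled on Kakutani equivalence theory. Matchability is an analogue of the $\bar f$-criterion of Feldman and Katok \cite{Fel76,Kat77}. Lemma~\ref{lem:examples} adapts the nesting argument and the compact extension theorem of Ornstein, Rudolph and Weiss \cite{ORW82}; see also \cite{Fer84}. Building an orbit equivalence from successive conjugations in the full group is the method of Rudolph \cite{Rud85}. The example in Theorem~\ref{C} uses a hierarchy of block types in the spirit of \cite{Fel76}. None of the proofs uses Theorem~\ref{thm:prev}.

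\section{Preliminaries}

A \emph{system} is an ergodic invertible p.m.p. transformation of a standard probability space $(X,\mu)$. It is \emph{free} if it is aperiodic, and orbit equivalence is only considered for free systems. Null sets are ignored. We write $[n]=\{0,\dots,n-1\}$, and $A\lesssim B$ means $A\le CB$ for an absolute constant $C$.

\subsection{Quantitative orbit equivalence}

For a free system $T$, put $\delta_T(x,T^kx)=k$. The \emph{$T$-order} on an orbit is the one in which $x$ precedes $y$ if $\delta_T(x,y)>0$. For $V$ in the full group $[T]$ we write $T^V=V^{-1}TV$. This system has the same orbits as $T$, and $\delta_{T^V}(x,y)=\delta_T(Vx,Vy)$. Counting estimates along orbits are turned into integral estimates by the mass transport principle: $\int\sum_yF(x,y)\,d\mu(x)=\int\sum_yF(y,x)\,d\mu(x)$ for measurable $F\ge0$, where $y$ runs over the orbit of $x$.

\begin{definition}
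Let $\omega\colon\Zb_{\ge0}\to\Rb_{\ge0}$. Two free systems are \emph{$\omega$-orbit equivalent} if they have isomorphic copies $T,S$ with the same orbits such that $\omega(|\delta_S(x,Tx)|)$ and $\omega(|\delta_T(x,Sx)|)$ are integrable. For $\omega(n)=n^p$ we speak of \emph{$L^p$-orbit equivalence}. The systems are \emph{$L^{<p}$-orbit equivalent} if they are $L^q$-orbit equivalent whenever $0<q<p$, and \emph{sub-$L^1$-orbit equivalent} if they are $\omega$-orbit equivalent whenever $\omega(n)=o(n)$.
\end{definition}

A \emph{gauge} is a concave non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, $\omega(1)=1$ and $\omega(t)=o(t)$, extended evenly to $\Rb$. Every sublinear function is bounded by a multiple of $1+\omega$ for some gauge $\omega$: take its least concave non-decreasing majorant, subtract the value at $0$, add $\sqrt t$ and normalize. Hence it suffices to consider gauges. A gauge is subadditive, satisfies $1\le\omega(t)\le t$ for $t\ge1$, and has $\omega(t)/t$ non-increasing. In particular,
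\begin{equation}\label{eq:cut}
\min(1,\ell/t)\,\omega(t)\le\omega(\ell)\qquad(\ell,t>0).
\end{equation}
By dominated convergence, if $b\ge0$ and $\omega(b)$ is integrable, then
\begin{equation}\label{eq:dom}
\omega(n)\int\min(1,b/n)\,d\mu\longrightarrow0.
\end{equation}

\begin{lemma}\label{lem:root}
For every gauge $\omega$ there is a gauge $\theta$ with $\omega\le\theta\circ\theta\le\theta$ on $\Zb$.
\end{lemma}

\begin{proof}
The function $\theta(t)=\sqrt{t\omega(t)}$ is a gauge, since a geometric mean of concave functions is concave. For $t\ge1$ we have $\theta(t)\le t$, so $\theta(\theta(t))\le\theta(t)$ and $\theta(\theta(t))^2=\theta(t)\omega(\theta(t))\ge\theta(t)^2\omega(t)/t=\omega(t)^2$.
\end{proof}

For a gauge $\omega$ and free systems $T,S$ with the same orbits, set
\[
d_\omega(T,S)=\int\big[\omega(\delta_S(x,Tx)-1)+\omega(\delta_T(x,Sx)-1)\big]\,d\mu(x).
\]
This is finite exactly when both cocycles are $\omega$-integrable. We do not claim that it is a metric.

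\subsection{Names, towers and extensions}

A \emph{partition} is a measurable map $P$ from $X$ to a finite set. The \emph{name} of $x$ of length $n$ is the word $P^nx=(P(T^ix))_{i\in[n]}$. A \emph{tower} of height $n$ with base $B$ is a family of disjoint sets $B,TB,\dots,T^{n-1}B$. The strong Rokhlin lemma says that a free system has towers of any height, with measure arbitrarily close to $1$, whose base is independent of a given partition.

An \emph{odometer} is the map $z\mapsto z+1$ on $\varprojlim\Zb/k_i\Zb$ with Haar measure, where $k_i\mid k_{i+1}$ and $k_i\to\infty$. A free system has \emph{local rank one} if there is $\beta>0$ with the following property. For every partition $P$ and $\eps>0$, there are towers of arbitrarily large height $h$ and measure at least $\beta$ such that all the names $P^hx$, for $x$ in the base, differ from one fixed word in at most $\eps h$ places. Free systems of finite rank have local rank one. They include odometers, and the aperiodic systems given by ergodic interval exchanges and primitive substitutions \cite{Fer97}.

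A \emph{compact group extension} of $T$ is a map $(x,g)\mapsto(Tx,\phi(x)g)$ on $X\times G$, where $G$ is a compact metrizable group with Haar measure. Every ergodic isometric extension of $T$ is a factor of an ergodic compact group extension of $T$. A system is \emph{distal} if it arises from the one-point system by a countable transfinite sequence of isometric extensions and inverse limits. See \cite{Gla03}.

\section{Transitivity}

Fix a gauge $\theta$. We first show that a finite cost can always be made small.

\begin{lemma}\label{lem:small}
If $d_\theta(T,S)<\infty$, then $\inf_{V\in[T]}d_\theta(T^V,S)=0$.
\end{lemma}

\begin{proof}
Put $a(x)=|\delta_S(x,Tx)|$ and $b(x)=|\delta_T(x,Sx)|$. Divide the orbits measurably into $T$-intervals of length between $n$ and $2n$, and let $F$ be the set of $x$ such that $x$ and $Sx$ lie in different intervals. Among the translates of this division by $T^k$, $k\in[n]$, at most $\min(n,b(x))$ separate $x$ from $Sx$. Choosing the best translate and using \eqref{eq:dom}, we get $\theta(n)\mu(F)\to0$ as $n\to\infty$.

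Let $V$ map each interval to itself, carrying the $S$-order to the $T$-order. Then $T'=T^V$ runs through each interval in the $S$-order before moving to the next one, so $T'=S$ outside $F$. Since $|\delta_{T'}(x,Sx)-1|\le b(x)+5n$,
\[
\int\theta(\delta_{T'}(x,Sx)-1)\,d\mu\le\int_F\theta(b)\,d\mu+5\theta(n)\mu(F)\longrightarrow0.
\]

It remains to show that $\int_F\theta(\delta_S(x,T'x))\,d\mu\to0$. Fix $M$ and put $\tau=\int_{\{a>M\}}\theta(a)\,d\mu$. If $x$ is not the $S$-last point of its interval $J$, then $\delta_S(x,T'x)$ is a gap between $S$-consecutive points of $J$. Suppose that exactly $k$ gaps of $J$ exceed $t$. They split $J$ into $k+1$ groups, all of which are visited by the $T$-path through $J$. Hence $a(y)>t$ for at least $k$ points $y\in J$. As $t$ is arbitrary, the sum of $\theta$ over the gaps exceeding $M$ is at most $\sum_{y\in J,\,a(y)>M}\theta(a(y))$. So these points $x$ contribute at most $\theta(M)\mu(F)+\tau$.

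If $x$ is the $S$-last point of $J$ and $J'$ is the next interval, then
\[
\theta(\delta_S(x,T'x))\le\theta(4nM)+\sum_{y\in J\cup J',\ a(y)>M}\theta(a(y)).
\]
These points contribute at most $\theta(4nM)/n+2\tau$. Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

The next lemma replaces the triangle inequality.

\begin{lemma}\label{lem:CZ}
Let $T,S,U$ be free systems with the same orbits, and suppose that $s=d_\theta(T,S)+d_\theta(S,U)\le1/50$. There is a measurable division of the orbits into finite \emph{cells} with the following property. If $V$ maps each cell to itself, carrying the $T$-order to the $U$-order, then
\[
d_{\theta\circ\theta}(T,U^V)+\mu\{V\ne\id\}\lesssim s.
\]
\end{lemma}

\begin{proof}
Put $\omega=\theta\circ\theta$. Intervals, distances and inequalities in an orbit refer to $S$, and we write $x+k=S^kx$ and $y-x=\delta_S(x,y)$.

\emph{Step 1: a local scale.} Let $m$ be the sum of the integrands defining $d_\theta(T,S)$ and $d_\theta(S,U)$. Then $\int m\,d\mu=s$, and $m(x)\ge1$ unless $Tx=Ux=x+1$. Call a nonempty finite interval $J$ \emph{heavy} if $\sum_Jm\ge|J|$, and define
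\[
r(x)=\max\Big(1,\ \sup_{J\text{ heavy}}\big(2|J|-\tfrac1{10}\dist(x,J)\big)\Big).
\]
If $J$ gives a term larger than $1$, then $J\subseteq[x-21|J|,x+21|J|]$, so $m$ has average at least $1/43>s$ on the latter interval. The pointwise and maximal ergodic theorems show that $r$ is finite and that $\mu\{r>1\}\lesssim s$. Moreover, $r$ is $\frac1{10}$-Lipschitz along orbits, and $r\ge2$ wherever $m\ne0$. Let $E$ be the set of points within distance $2$ of $\{r>1\}$, so that $\mu(E)\lesssim s$.

If $t\ge r(x)$, the interval $J$ of points within distance $t$ of $x$ is not heavy. For $y,z\in J$, subadditivity gives $\theta(\delta_U(y,z))\le\sum_J(1+m)\le6t$, and the same holds for $T$. Therefore
\begin{equation}\label{eq:local}
\omega(\delta_U(y,z)-1)+\omega(\delta_T(y,z)-1)\lesssim\theta(t)
\end{equation}
whenever $t\ge\max(r(x),|y-x|,|z-x|)$.

\emph{Step 2: the cells.} Consider the windows $W(x)=\{y:0\le y-x<r(x)\}$. If $W(z)$ meets $W(x)$, the Lipschitz property gives $|z-x|,r(z)<\frac{10}9r(x)$. The intersection graph of the windows is thus locally finite, so we can measurably select a maximal disjoint family of windows. In each selected window we will choose one point $c$ and cut the orbit between $c-1$ and $c$. The cells are the resulting intervals, and $I(x)$ denotes the cell of $x$. Whatever the choices,
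\begin{enumerate}[(a)]
\item $I(x)$ lies within distance $16r(x)$ of $x$;
\item if $x\notin E$, then $\{x\}$ and $\{x+1\}$ are cells, and $Tx=Ux=x+1$.
\end{enumerate}
Indeed, by maximality every $y$ is within $3r(y)$ of a chosen point. Applying this to $y=x\pm\lceil9r(x)\rceil$, where $r(y)\le2r(x)$, gives (a). If $r(y-1)=r(y)=1$, the only window containing $y$ is $W(y)=\{y\}$, so $y$ is chosen. This gives (b).

We now specify the choices. A \emph{short edge} is a pair $(x,y)$ with $x\in E$, $y\in\{Tx,Ux\}$ and $|y-x|\le r(x)$. It \emph{covers} $c$ if $\min(x,y)<c\le\max(x,y)$. Let $w(c)$ be the sum of $\theta(r(x))$ over the finitely many short edges $(x,y)$ covering $c$. In each selected window, choose the first point minimizing $w$.

The value of $w$ at a chosen point is at most its average over the window. If a short edge $(x,y)$ covers $c\in W(z)$, then $0.9r(x)\le r(c)\le1.1r(z)$, so $|W(z)|\ge r(x)/2$. The total contribution of this edge to all the averages is therefore at most
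\[
2|y-x|\,\theta(r(x))/r(x)\le2\theta(y-x),
\]
by \eqref{eq:cut}. If instead $|y-x|>r(x)$, we simply have $\theta(r(x))\le\theta(y-x)$. Put $E_T=\{x\in E:Tx\notin I(x)\}$ and define $E_U$ likewise. Mass transport gives
\begin{equation}\label{eq:edges}
\int_{E_T}\theta(r)\,d\mu+\int_{E_U}\theta(r)\,d\mu\lesssim\int_E\big[\theta(Tx-x)+\theta(Ux-x)\big]\,d\mu\le2\mu(E)+s\lesssim s.
\end{equation}

\emph{Step 3: the cocycles.} By (b), $V$ is the identity outside $E$, and the function
\[
f(x)=\omega(\delta_{U^V}(x,Tx)-1)=\omega(\delta_U(Vx,VTx)-1)
\]
vanishes there. If $x\in E_T$, then $Vx$ and $VTx$ lie within $16(r(x)+|Tx-x|)$ of $x$ by (a). So \eqref{eq:local} gives $f(x)\lesssim\theta(r(x))+\theta(Tx-x)$.

In the remaining case $Tx\in I(x)$, and $VTx$ is the successor of $y=Vx$ in the $U$-order of that cell. If $Uy\in I(x)$, then $VTx=Uy$ and $f(x)=0$. Otherwise $y\in E_U$, and \eqref{eq:local} gives $f(x)\lesssim\theta(r(y))$. Since $V$ preserves $\mu$, \eqref{eq:edges} yields $\int f\,d\mu\lesssim s$.

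The other half of $d_\omega(T,U^V)$ equals $\int\omega(\delta_T(V^{-1}y,V^{-1}Uy)-1)\,d\mu(y)$. It is bounded by the same argument, exchanging $T$ with $U$ and $V$ with $V^{-1}$.
\end{proof}

\begin{theorem}\label{thm:trans}
If $T$ and $U$ are both $\theta$-orbit equivalent to $S$, then they are $(\theta\circ\theta)$-orbit equivalent. Consequently, sub-$L^1$- and $L^{<1}$-orbit equivalence are transitive.
\end{theorem}

\begin{proof}
Realize $T$ and $U$ on the orbits of $S$. By Lemma~\ref{lem:small}, we may replace them by conjugates to which Lemma~\ref{lem:CZ} applies. For the last assertion, use Lemma~\ref{lem:root} and the gauges $t^p$ with $p<1$, respectively.
\end{proof}

\section{The main result}

\begin{definition}
Let $\omega$ be a gauge. The \emph{cost} of a permutation $\pi$ of $[n]$, extended to $\Zb$ by the identity, is
\[
\|\pi\|_\omega=\sum_{i\in\Zb}\big[\omega(\pi(i+1)-\pi(i)-1)+\omega(\pi^{-1}(i+1)-\pi^{-1}(i)-1)\big].
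\]
For words $u,v$ of length $n$, put
\[
D_\omega(u,v)=\min_\pi\big(\|\pi\|_\omega+|\{i\in[n]:u_i\ne v_{\pi(i)}\}|\big).
\]
We omit $\omega$ when it is fixed.
\end{definition}

The function $D$ is symmetric and at most $n$. A \emph{rotation} $i\mapsto i+k\bmod n$ has cost at most $6\omega(n)$. Given $L\le n$, write $u^{(i)}=(u_i,\dots,u_{i+L-1})$, and let $f_u(a)=\frac1n|\{0\le i\le n-L:u^{(i)}=a\}|$ for words $a$ of length $L$.

\begin{lemma}\label{lem:words}
Let $u,v$ be words of length $n\ge L$ and let $\pi$ be a permutation of $[n]$.
\begin{enumerate}[(i)]
\item If $\pi$ is a translation on each of the disjoint intervals $I_j\subseteq[n]$, then
\[
D(u,v)\le\|\pi\|+\sum_jD(u|_{I_j},v|_{\pi I_j})+n-\sum_j|I_j|.
\]
\item If $\mathcal G$ is the set of $0\le i\le n-L$ such that $\pi$ is a translation on $i+[L]$, then
\[
D(u,v)\le L(\|\pi\|+1)+\frac1L\sum_{i\in\mathcal G}D(u^{(i)},v^{(\pi(i))}).
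\]
\item $\displaystyle\frac{D(u,v)}n\le\frac{L(6\omega(n)+1)}n+\sum_{a,b}f_u(a)f_v(b)\frac{D(a,b)}L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $\sigma_j$ be an optimal permutation of $I_j$ for the $j$-th pair of subwords, and put $\pi'=\pi\prod_j\sigma_j$. The displacement $\pi'-\id$ is the sum of the displacements of $\pi$ and the $\sigma_j$. Likewise, the displacement of $\pi'^{-1}$ is the sum of those of $\pi^{-1}$ and of translates of the $\sigma_j^{-1}$. Hence $\|\pi'\|\le\|\pi\|+\sum_j\|\sigma_j\|$, which gives (i).

For (ii), apply (i) to the intervals $i+[L]$ with $i\in\mathcal G$ in one residue class modulo $L$, and average over the classes. Each jump of $\pi$ costs at least $1$, so $n-|\mathcal G|\le(L-1)(\|\pi\|+1)$, and (ii) follows. Averaging (ii) over the $n$ rotations gives (iii).
\end{proof}

\begin{lemma}\label{lem:triangle}
For every gauge $\theta$ and all words $u,v,w$ of length $n$,
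\[
D_{\theta\circ\theta}(u,w)\lesssim D_\theta(u,v)+D_\theta(v,w).
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be the sum on the right. We may assume that $\Delta\le n/50$. Let $\alpha$ and $\gamma$ attain $D_\theta(v,u)$ and $D_\theta(v,w)$. Take an odometer $S$ with the factor $\Zb/(n+1)\Zb$, which divides its orbits into copies of $[n+1]$. Let $A,\Gamma\in[S]$ act on each copy by $\alpha,\gamma$, fixing the last point. For $T=S^A$ and $U=S^\Gamma$ we have
\[
d_\theta(T,S)+d_\theta(S,U)=\frac{\|\alpha\|_\theta+\|\gamma\|_\theta}{n+1}\le\frac\Delta{n+1}.
\]
Let $V$ be given by Lemma~\ref{lem:CZ}. The copies of $[n]$ and of $\{n\}$ are intervals for both $T$ and $U$, and they occur in the same order for both. So $V$ preserves each of them. Thus $B=\Gamma VA^{-1}$ acts on each copy of $[n+1]$ by some permutation $\sigma$ of $[n]$, depending on the copy. The mean of $\|\sigma\|_{\theta\circ\theta}$ is
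\[
(n+1)\,d_{\theta\circ\theta}(S,S^B)=(n+1)\,d_{\theta\circ\theta}(T,U^V)\lesssim\Delta.
\]
If $V$ fixes $i$ and $u_{\alpha(i)}=v_i=w_{\gamma(i)}$, then $u_j=w_{\sigma(j)}$ for $j=\alpha(i)$. So the mean number of mismatches of $\sigma$ is also $\lesssim\Delta$, and some $\sigma$ gives the required bound.
\end{proof}

\begin{definition}\label{def:match}
For a system $T$, a partition $P$ and a gauge $\omega$, put
\[
\rho_n=\frac1n\iint D_\omega(P^nx,P^ny)\,d\mu(x)\,d\mu(y),\qquad\rho_\omega(T,P)=\lim_n\rho_n.
\]
We call $T$ \emph{matchable} if $\rho_\omega(T,P)=0$ for all $P$ and $\omega$.
\end{definition}

By Lemma~\ref{lem:words}(i), the sequence $n\rho_n$ is subadditive. So the limit $\rho=\rho_\omega(T,P)$ exists and equals $\inf_n\rho_n$. Furthermore, there are functions $e_n\ge0$ with $\int e_n\,d\mu\to0$ such that
\begin{equation}\label{eq:upper}
\tfrac1nD(P^nx,P^ny)\le\rho+e_n(x)+e_n(y)\qquad\text{for all }x,y.
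\end{equation}
Indeed, if $p_L$ is the law of $P^L$, Lemma~\ref{lem:words}(iii) allows us to take
\[
e_n(x)=\rho_L-\rho+\frac{L(6\omega(n)+1)}n+\|f_{P^nx}-p_L\|_{\ell^1}.
\]
By the ergodic theorem, it suffices to let $L$ tend to infinity slowly with $n$. Because of \eqref{eq:upper}, matchability can be proved by matching only a fixed positive proportion of the pairs of names.

\begin{lemma}\label{lem:examples}
Systems of local rank one are matchable. Factors, inverse limits and ergodic isometric extensions of matchable systems are matchable. In particular, distal systems are matchable.
\end{lemma}

\begin{proof}
Fix $\omega$ and $0<\eps<1$.

\emph{Local rank one.} Given $P$, take a tower of height $h$ with base $B$ as in the definition. The set $A=\bigcup_{0\le i\le\eps h}T^iB$ has measure at least $\eps\beta$. For $x,y\in A$, the rotation that aligns the levels of the tower gives $D(P^hx,P^hy)\le6\omega(h)+3\eps h$, which is at most $4\eps h$ for large $h$. Using \eqref{eq:upper} outside $A\times A$, we obtain
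\[
\rho\le\rho_h\le4\eps\mu(A)^2+(1-\mu(A)^2)\rho+2\int e_h\,d\mu.
\]
So $\rho\le4\eps+2(\eps\beta)^{-2}\int e_h\,d\mu$. Let $h\to\infty$ and then $\eps\to0$.

\emph{Factors and inverse limits.} The case of factors is immediate. If $P$ agrees with a function of $P'$ outside a set of measure $\eps$, then $\rho_\omega(T,P)\le\rho_\omega(T,P')+2\eps$. This handles inverse limits.

\emph{Isometric extensions.} It suffices to treat an ergodic compact group extension $\hat T$ of a matchable system $T$. Write $\hat T^k(x,g)=(T^kx,\phi_k(x)g)$ and give $G$ a bi-invariant metric. By the preceding inequality, we need only consider partitions $\hat P(x,g)=(P(x),Q(g))$ where the atoms of $Q$ have null boundaries. Let $\rho$ and $e_L$ refer to $(\hat T,\hat P)$, and put $\bar e_L(x)=\int e_L(x,g)\,dg$. Choose $\kappa>0$ so that
\[
N=\{g:Q\text{ is not constant on the $2\kappa$-ball about }g\}
\]
has measure less than $\eps$. Let $c>0$ be the measure of an open $\kappa$-ball.

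Given $L$, choose a partition $P'$ of $X$ such that $P'(x)=P'(y)$ implies $P^Lx=P^Ly$ and $\dist(\phi_k(x),\phi_k(y))<\kappa$ for all $k\in[L]$. For such $x,y$ and for $\dist(g,g')<\kappa$, the names $\hat P^L(x,g)$ and $\hat P^L(y,g')$ can differ at $k$ only if $\phi_k(x)g\in N$. Using \eqref{eq:upper} for the other pairs $(g,g')$, we find that for all $x,y$,
\begin{multline*}
F(x,y):=\frac1L\iint D(\hat P^L(x,g),\hat P^L(y,g'))\,dg\,dg'\\
\le c\eps+(1-c)\rho+\bar e_L(x)+\bar e_L(y)+1_{P'(x)\ne P'(y)}.
\end{multline*}
Let $\pi$ attain $\Delta=D(P'^nx,P'^ny)$. It does not depend on $g,g'$, so Lemma~\ref{lem:words}(ii) and the invariance of Haar measure give
\begin{align*}
&\iint D(\hat P^n(x,g),\hat P^n(y,g'))\,dg\,dg'\le L(\Delta+1)+\sum_{i\in[n]}F(T^ix,T^{\pi(i)}y)\\
&\qquad\le(L+1)(\Delta+1)+n\big(c\eps+(1-c)\rho\big)+\sum_{i\in[n]}\big(\bar e_L(T^ix)+\bar e_L(T^iy)\big).
\end{align*}
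Integrate in $x,y$, divide by $n$ and let $n\to\infty$. As $T$ is matchable, we get $\rho\le c\eps+(1-c)\rho+2\int\bar e_L\,d\mu$. Since $c$ does not depend on $L$, letting $L\to\infty$ gives $\rho\le\eps$.
\end{proof}

\begin{lemma}\label{lem:invariance}
If $T$ is sub-$L^1$-orbit equivalent to a matchable system $S$, then $T$ is matchable.
\end{lemma}

\begin{proof}
Fix $\omega$, $P$ and $\eps>0$. Applying Lemmas~\ref{lem:root} and~\ref{lem:triangle} twice, we find a gauge $\theta$ such that
\begin{equation}\label{eq:three}
D_\omega(u,u')\lesssim D_\theta(u,w)+D_\theta(w,w')+D_\theta(w',u')
\end{equation}
for all words of equal length. By Lemma~\ref{lem:small}, we may assume that $S$ has the same orbits as $T$ and that $d_\theta(T,S)<\eps$.

Let $J=\{T^ix:i\in[n]\}$, let $\pi(i)\in[n]$ be the position of $T^ix$ in the $S$-order of $J$, and define a word $w(x)$ by $w(x)_{\pi(i)}=P(T^ix)$. Let $N(x)$ be the number of $y\in J$ with $Sy\notin J$. Then $\int N\,d\mu=\int\min(n,|\delta_T(y,Sy)|)\,d\mu(y)$, so $\theta(n)\int N\,d\mu=o(n)$ by \eqref{eq:dom}.

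For $y=T^ix$ with $0\le i<n-1$, the difference $\pi(i+1)-\pi(i)$ has the sign of $\delta_S(y,Ty)$ and is no larger in absolute value. If $y,Sy\in J$, the corresponding increment of $\pi^{-1}$ is $\delta_T(y,Sy)$. At most $N(x)+4$ other terms of $\|\pi\|_\theta$ are nonzero, and each is at most $\theta(n)$. Hence
\[
\limsup_n\frac1n\int D_\theta(P^nx,w(x))\,d\mu\le d_\theta(T,S)<\eps.
\]

Now fix $L$. For all but at most $LN(x)$ points $y\in J$, the subword of $w(x)$ of length $L$ starting at the position of $y$ is the $S$-name of $y$. By the ergodic theorem for $T$, the frequencies $f_{w(x)}$ therefore converge in mean to the law of the $S$-names of length $L$. Applying Lemma~\ref{lem:words}(iii) and then letting $L\to\infty$, we get
\[
\limsup_n\frac1n\iint D_\theta(w(x),w(x'))\,d\mu(x)\,d\mu(x')\le\rho_\theta(S,P)=0.
\]
Thus $\rho_\omega(T,P)\lesssim\eps$ by \eqref{eq:three}.
\end{proof}

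We turn to the construction of an odometer. The \emph{$T$-defect} of a map $\ell\colon X\to\Zb/h\Zb$ is $\mu\{\ell\circ T\ne\ell+1\}$.

\begin{lemma}\label{lem:step}
Fix a gauge $\omega$. For $\eps>0$ and $h\ge1$ there is $\gamma(\eps,h)>0$ with the following property. Let $T$ be free and matchable, let $P$ be a partition, and let $\ell\colon X\to\Zb/h\Zb$ have $T$-defect at most $\gamma(\eps,h)$. Then for every sufficiently large multiple $n$ of $h$ and every $\gamma'>0$, there are $V\in[T]$ and $\ell'\colon X\to\Zb/n\Zb$ such that
\begin{enumerate}[(i)]
\item $|\delta_T(x,Vx)|<n$ for all $x$, and $d_\omega(T,T^V)\le\eps$;
\item $\ell'$ has $T^V$-defect at most $\gamma'$;
\item outside a set of measure at most $\eps$, we have $\ell=\ell'\bmod h$, and $P$ agrees with a function of $\ell'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a multiple $M$ of $h$ with $6\omega(M)/M<\eps/8$, and put $\gamma(\eps,h)=\eps/(8M)$. Let $Q=(P,\ell)$. Divide $[n]$ into consecutive blocks of length $M$ and a shorter remainder. Call a block \emph{regular} for $y\in X$ if the second coordinate of $Q^ny$ increases by $1$ at each step within it. The number $b(y)$ of irregular blocks has mean at most $n\gamma(\eps,h)$.

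Choose a word $w(y)$ of length $n$ whose second coordinate at $i$ is $i\bmod h$, and whose restriction to each regular block is a rotation of the corresponding subword of $Q^ny$. This is possible because $h\mid M$. Let $\pi$ attain $\Delta=D(Q^nx,Q^ny)$. On all but at most $\Delta$ blocks, $\pi^{-1}$ is a translation without mismatches. Applying Lemma~\ref{lem:words}(i) to the preimages of the regular blocks among these, we obtain
\[
D(Q^nx,w(y))\le\Delta+\frac nM\,6\omega(M)+M(\Delta+b(y)+1).
\]
The mean of the right-hand side is at most $\eps n/4+o(n)$. So for every large $n$ there is a word $w=w(y)$ with $\int D(Q^nx,w)\,d\mu(x)\le\eps n/2$.

Take a tower of height $n$ whose complement has measure at most $\min(\gamma',\eps/2)$ and whose base $B$ is independent of $Q^n$. For $x\in B$, let $\pi_x$ attain $D(Q^nx,w)$ and depend only on $Q^nx$. Set
\[
V(T^ix)=T^{\pi_x(i)}x,\qquad\ell'(T^ix)=\pi_x(i)\qquad(i\in[n]).
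\]
Off the tower, put $V=\id$ and $\ell'=0$. By independence, $\int_BD(Q^nx,w)\,d\mu\le\eps/2$. Subadditivity of $\omega$ gives $d_\omega(T,T^V)\le\int_B\|\pi_x\|\,d\mu$, proving (i). Similarly, the points $z$ of the tower with $Q(z)\ne w_{\ell'(z)}$ have measure at most $\eps/2$, proving (iii). Finally, $\ell'\circ V^{-1}$ is the level function of the tower, extended by $0$. It increases by $1$ modulo $n$ under $T$ at every point of the tower, which proves (ii).
\end{proof}

\begin{lemma}\label{lem:odometer}
A free matchable system is sub-$L^1$-orbit equivalent to every odometer.
\end{lemma}

\begin{proof}
Fix the system $T$, a gauge $\omega$, an odometer $\varprojlim\Zb/k_i\Zb$, and a refining sequence of partitions $P_j$ generating the $\sigma$-algebra. Start with $T_0=T$, $h_0=1$ and $\ell_0=0$. We construct conjugates $T_j$ of $T$, terms $h_1<h_2<\cdots$ of $(k_i)$, and maps $\ell_j\colon X\to\Zb/h_j\Zb$. Writing
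\[
C_j=1+2(h_1+\dots+h_j),\qquad\eps_j=2^{-j}/C_j,
\]
we require the $T_j$-defect of $\ell_j$ to be at most $\min(\gamma(\eps_j,h_j),2^{-j})$. Given stage $j$, apply Lemma~\ref{lem:step} to $T_j,P_j,\ell_j,\eps_j$, and put $h_{j+1}=n$, $T_{j+1}=T_j^V$ and $\ell_{j+1}=\ell'$. The requirement can be met again because $\gamma'$ is chosen after $n$.

By (i), $|\delta_{T_j}-\delta_T|\le C_j-1$, and hence $|\delta_T|\le C_j|\delta_{T_j}|$. The cocycles $a_j(x)=\delta_T(x,T_jx)$ and $b_j(x)=\delta_{T_j}(x,Tx)$ thus satisfy $|b_j|\le C_j$ and
\begin{align*}
|a_{j+1}(x)-a_j(x)|&\le C_j\,|\delta_{T_j}(x,T_{j+1}x)-1|,\\
|b_{j+1}(x)-b_j(x)|&\le\sum_{-C_j\le i<C_j}|\delta_{T_{j+1}}(T_j^ix,T_j^{i+1}x)-1|.
\end{align*}
Therefore
\[
\int\big[\omega(a_{j+1}-a_j)+\omega(b_{j+1}-b_j)\big]\,d\mu\le2C_j\eps_j=2^{1-j}.
\]
By Borel--Cantelli, $a_j(x)$ and $b_j(x)$ are eventually constant, and their limits $a,b$ are $\omega$-integrable. Since $[T]$ is complete in the uniform metric, $T_j$ converges to an element $S\in[T]$, namely $Sx=T^{a(x)}x$. For each $k$ we have $\mu\{T_j^k\ne S^k\}\to0$, so the identity $Tx=T_j^{b_j(x)}x$ gives $Tx=S^{b(x)}x$. Hence $S$ and $T$ have the same orbits and $d_\omega(T,S)<\infty$.

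It remains to identify $S$. By (iii), $\ell_i\bmod h_j$ stabilizes almost everywhere as $i\to\infty$. Its limit $\lambda_j$ satisfies $\lambda_j\circ S=\lambda_j+1$, because the defects tend to $0$ and $T_i\to S$. The maps $\lambda_j$ are compatible, so they define a factor map from $S$ onto the given odometer. By (iii) again, $P_j$ agrees with a function of $\lambda_{j+1}$ outside a set of measure at most $\sum_{i\ge j}\eps_i$. So the $\lambda_j$ generate the $\sigma$-algebra, and the factor map is an isomorphism.
\end{proof}

\begin{theorem}\label{thm:main}
For a free system $T$, the following are equivalent.
\begin{enumerate}
\item $T$ is matchable.
\item $T$ is sub-$L^1$-orbit equivalent to every free matchable system.
\item $T$ is sub-$L^1$-orbit equivalent to some odometer.
\end{enumerate}
In (2), the cost $d_\omega$ can be made arbitrarily small for any given gauge $\omega$.
\end{theorem}

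\begin{proof}
Lemma~\ref{lem:odometer} and Theorem~\ref{thm:trans} show that (1) implies (2). Odometers are matchable by Lemma~\ref{lem:examples}. So (2) implies (3), and (3) implies (1) by Lemma~\ref{lem:invariance}. The last assertion is Lemma~\ref{lem:small}.
\end{proof}

\section{A loosely Bernoulli counterexample}

We induce the dyadic odometer on a set whose blocks carry a hierarchy of types. An orbit equivalence of the induced map with itself that has polynomial distortion and preserves the types at one level will be forced to preserve most types at all higher levels. Odometers have too many symmetries for this.

We define integers $q_k,r_k,L_k$ for $k\ge0$, in \emph{stages} $a_j\le k<a_{j+1}$, $j\ge1$. Let $a_1=0$ and $L_0=1$. At the start of stage $j$, put $q_{a_j}=16^j$, and run the recursion
\[
r_k=(q_kL_k)^{k+1},\qquad L_{k+1}=r_kL_k,\qquad q_{k+1}=q_k^{\sqrt{q_k}/2}.
\]
If it were continued forever, the ratios $u_k=\log L_k/\log q_k$ would satisfy $u_{k+1}\le2(k+2)(1+u_k)/\sqrt{q_k}$. As $q_{k+1}\ge q_k^2$, this gives $ku_k\to0$. We can therefore choose $c_j\ge a_j$ such that, along this recursion,
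\begin{equation}\label{eq:param}
q_k\ge L_k^k\quad\text{for }k\ge c_j,\qquad r_{c_j}\ge2^{j+1}16^{2(j+1)}.
\end{equation}
End the stage at $a_{j+1}=c_j+4^jr_{c_j}+2$, where $q$ is reset. All $q_k$ and $r_k$ are powers of $16$.

Let $R$ be the adding machine on $Z=\prod_{k\ge0}[r_k]$, which is the dyadic odometer. A \emph{$k$-block} is obtained by fixing the digits $z_k,z_{k+1},\dots$, so it is an $R$-interval of length $L_k$. We define the \emph{type} $t_k(z)\in\Fb_{q_k}^2$ by downward induction within each stage. If $k+1$ is in the same stage as $k$, then $q_{k+1}^2=q_k^{\sqrt{q_k}}$, and we fix a bijection between $\Fb_{q_{k+1}}^2$ and the polynomials over $\Fb_{q_k}$ of degree less than $\sqrt{q_k}$. Let $p$ be the polynomial corresponding to $t_{k+1}(z)$, or $p=0$ if $k$ is the last index of its stage. Identifying the sets $[q_k]$ and $\Fb_{q_k}$, put
\[
t_k(z)=(s,p(s)),\qquad s=z_k\bmod q_k.
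\]
Then $t_k$ is constant on $k$-blocks and depends only on digits in the stage of $k$. Let $\nu_j(z)\in[16^{2(j+1)}]$ be the number of $t_{a_{j+1}}(z)$ in a fixed enumeration, and set
\[
X=\{z\in Z:z_{c_j}\ge\nu_j(z)\text{ for all }j\ge1\}.
\]
By \eqref{eq:param}, $X$ has Haar measure at least $1/2$. Let $\mu$ be the normalized restriction of Haar measure to $X$, and let $T$ be the first return map of $R$ to $X$. Being induced from an odometer, $T$ is loosely Bernoulli of zero entropy \cite{ORW82}.

\begin{lemma}\label{lem:count}
Let $c_j<k<a_{j+1}$, and let $x,y\in X$ satisfy $t_k(x)=t_k(y)$ and $\nu_j(x)<\nu_j(y)$. Then the $k$-block of $x$ contains at least $L_k/(2r_{c_j})$ more points of $X$ than the $k$-block of $y$.
\end{lemma}

\begin{proof}
Parametrize both blocks by $(z_0,\dots,z_{k-1})$. The conditions defining $X$ with index $i>j$ hold throughout both blocks. Those with $i<j$ depend only on $z_0,\dots,z_{k-1}$ and $t_k$, so they are the same in both. The $j$-th condition is weaker in the block of $x$. The additional points include those with $z_{c_j}=\nu_j(x)$ and $z_{c_i}\ge16^{2(i+1)}$ for all $i<j$. By \eqref{eq:param}, these form a proportion at least $1/(2r_{c_j})$ of the block.
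\end{proof}

Consider a measure isomorphism $\Phi$ that maps orbits to orbits, where the orbits on both sides carry metrics $d$. For $A\ge1$, call $\Phi$ \emph{$A$-tame} if for every $L\ge2$ the implication
\begin{equation}\label{eq:tame}
d(x,x')\le L\ \Longrightarrow\ d(\Phi x,\Phi x')\le L^A\qquad\text{for all }x'
\end{equation}
holds for $x$ outside a set of measure at most $1/L$. Unless stated otherwise, we use $d=|\delta_R|$ on $X$.

\begin{lemma}\label{lem:rigid}
Suppose that $\Phi\colon X\to X$ and its inverse are $A$-tame, and put $E_k=\{x\in X:t_k(\Phi x)=t_k(x)\}$. If $a_j\ge A+2$, then $\mu(E_{a_j}\setminus E_{a_{j+1}})\lesssim4^{-j}$.
\end{lemma}

\begin{proof}
Throughout, $a_j\le k<a_{j+1}-1$. Put $\eta_k=q_k^{-1/2}+L_k^{-1}$. Since $j\ge2$, we have $L_{a_j}\ge r_{c_{j-1}}\ge16^j$, and so $\sum_k\eta_k\lesssim4^{-j}$. Call $x$ \emph{good} (for $k$) if \eqref{eq:tame} holds for $L=L_k$ and $L=q_kL_k$, and $\Phi x$ is farther than $(q_kL_k)^A$ from both ends of its $(k+1)$-block. As $L_{k+1}\ge(q_kL_k)^{k+1}$, the other points have measure $\lesssim L_k^{-1}$.

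Divide each $(k+1)$-block into groups of $q_k$ consecutive $k$-blocks. Suppose that a group contains a good point $x\notin E_{k+1}$. Then $\Phi$ maps all points of $X$ in this group into the $(k+1)$-block of $\Phi x$. If such a point is in $E_k$, its type $t_k$ lies on the graphs of the two distinct polynomials $t_{k+1}(x)$ and $t_{k+1}(\Phi x)$. This is possible in at most $\sqrt{q_k}$ of the $q_k$ blocks. Hence
\begin{equation}\label{eq:up}
\mu(E_k\setminus E_{k+1})\lesssim\eta_k.
\end{equation}

Now let $k>c_j$, and let $H$ be the set of good points $x\in E_k\cap E_{k+1}$ with $\nu_j(x)<\nu_j(\Phi x)$. If $x\in H$, then by Lemma~\ref{lem:count} at least $L_k/(2r_{c_j})$ points $x'\in X$ of its $k$-block are mapped outside the $k$-block of $\Phi x$. Each such $\Phi x'$ lies in the $(k+1)$-block of $\Phi x$. Its $k$-th digit differs from that of $\Phi x$ by a nonzero amount of size at most $L_k^A<q_k$, so $t_k(\Phi x')\ne t_k(\Phi x)$. Thus $x'\in E_{k+1}\setminus E_k$, and we conclude that $\mu(H)\le2r_{c_j}\mu(E_{k+1}\setminus E_k)$.

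The same argument for $\Phi^{-1}$, whose sets of agreement are the $\Phi E_k$, treats the points with $\nu_j(x)>\nu_j(\Phi x)$. Together with \eqref{eq:up}, this gives
\begin{equation}\label{eq:jump}
\mu(E_k\setminus E_{a_{j+1}})\lesssim\eta_k+r_{c_j}\mu(E_{k+1}\setminus E_k).
\end{equation}
Finally,
\[
\mu(E_{k+1}\setminus E_k)=\mu(E_{k+1})-\mu(E_k)+\mu(E_k\setminus E_{k+1}).
\]
By \eqref{eq:up}, the sum of these quantities over the $4^jr_{c_j}$ indices $c_j<k<a_{j+1}-1$ is $\lesssim1$. So for some such $k$ the right-hand side of \eqref{eq:jump} is $\lesssim4^{-j}$. Since \eqref{eq:up} also gives $\mu(E_{a_j}\setminus E_k)\lesssim4^{-j}$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:LB}
For no $p>0$ is $T$ $L^p$-orbit equivalent to an odometer, or to any other matchable system.
\end{theorem}

\begin{proof}
We may assume that $p<1$. By Lemma~\ref{lem:odometer} and Theorem~\ref{thm:trans}, it suffices to rule out an $L^p$-orbit equivalence $\phi\colon X\to K$ with an odometer on a compact group $K$.

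If $c$ is the cocycle of $\phi$ and $|\delta_T(x,x')|\le L$, then the $p$-th power of the orbit distance from $\phi x$ to $\phi x'$ is at most $\sum_{|i|\le L}|c(T^ix)|^p$. By Markov's inequality, $\phi$ is tame, for some exponent, when $X$ carries the metric $|\delta_T|$. So is $\phi^{-1}$. Return times are integrable, so the same argument shows that the identity from $(X,|\delta_T|)$ to $(X,d)$ is tame. Its inverse is tame because $|\delta_T|\le d$. Moreover, the composition of an $A$-tame map with an $A'$-tame map is $2AA'$-tame, as one sees by using \eqref{eq:tame} at the scales $L^2$ and $L^{2A}$. Translations of $K$ preserve orbit distances. It follows that the maps
\[
\Phi_g(x)=\phi^{-1}(\phi(x)+g),\qquad g\in K,
\]
are $A$-tame on $(X,d)$ for a single $A$. Note that $\Phi_g^{-1}=\Phi_{-g}$.

By Lemma~\ref{lem:rigid}, there is $J$ such that $\sum_{j\ge J}\mu(E_{a_j}\setminus E_{a_{j+1}})<1/4$ for every $\Phi_g$. Translation is continuous in measure, so $\mu(E_{a_J})>3/4$ for $g$ in a neighborhood of $0$. For these $g$, the set $\bigcap_{j\ge J}E_{a_j}$ has measure at least $1/2$. When $x$ has law $\mu$ and $g$ is independent and Haar distributed, the pair $(x,\Phi_gx)$ has law $\mu\times\mu$. Therefore
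\[
(\mu\times\mu)\{(x,y):t_{a_j}(x)=t_{a_j}(y)\text{ for all }j\ge J\}>0.
\]
But $t_{a_j}(x)=t_{a_j}(y)$ forces $x_{a_j}\equiv y_{a_j}\pmod{16^j}$, an event of measure at most $4\cdot16^{-j}$. This is a contradiction.
\end{proof}

Thus Kakutani equivalence does not imply $L^p$-orbit equivalence for any $p>0$. In the other direction, the last item of Theorem~\ref{thm:prev} concerns exponents below $1/2$, and our arguments do not decide what happens at the sub-$L^1$ level.

\begin{problem}
Is every matchable system loosely Bernoulli?
\end{problem}

\end{document}
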